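\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Que}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Polynomial geodesic growth in virtually nilpotent groups\\ of arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the first examples of groups with polynomial geodesic growth that are not virtually nilpotent of class at most $2$. Every class occurs, and in fact every finitely generated virtually nilpotent group embeds in a group with polynomial geodesic growth. This answers a question of Bishop and Elder and disproves a conjecture of Bodart.
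\end{abstract}

\section{Introduction}

Fix a group $G$ and a finite generating set $S$. The \textit{geodesic growth function} of this pair records how many words of length at most $r$ are shortest representatives of the elements they spell (Definition \ref{def:growth}). It dominates the usual growth function, so by Gromov's theorem \cite{Gromov} it can be polynomially bounded only when $G$ is virtually nilpotent.

The converse is far from true. Bridson, Burillo, Elder and \v{S}uni\'c \cite{BBES} showed that a nilpotent group that is not virtually cyclic has exponential geodesic growth for every generating set. They also showed that if some element of $G$ has abelian normal closure of finite index, then a suitable generating set has polynomial geodesic growth. Bishop \cite{Bishop} proved that for virtually abelian groups the growth is always polynomial or exponential. The first polynomial example that is not virtually abelian, an extension of the Heisenberg group of index $2$, is due to Bishop and Elder \cite{BE}. Bodart \cite{Bodart} then found a criterion that decides whether a virtually nilpotent group has subexponential geodesic growth with respect to a given generating set. In class at most $2$ his criterion gives polynomial growth. In class $3$ he found an example of intermediate geodesic growth.

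All the known polynomial examples thus have class at most $2$, which leads to the following problem.

\begin{Que}\cite{BE}
Is there, for some or for every $n\geq 3$, a group with polynomial geodesic growth that is virtually nilpotent of class $n$ and of no smaller class?
\end{Que}

Bodart \cite{Bodart} conjectured that there is none. Corollaries \ref{cor:class} and \ref{cor:embed} show that every class occurs, and more:

\medskip

{\it For every $n\geq 2$ there is a group $G_n=\langle a,t\rangle$, virtually nilpotent of class $n$ and of no smaller class, whose geodesic growth with respect to $\{a^{\pm1},t^{\pm1}\}$ is polynomial. A finitely generated group embeds in a group with polynomial geodesic growth if and only if it is virtually nilpotent.}

\medskip

Our argument has a loose parallel in Antol\'{\i}n and Ciobanu's work on even Coxeter groups \cite[Section 6]{AC}: the words that a geodesic has to avoid can be read off from the centralizers of the generators, one generator at a time. Their forbidden words have the form $(s,w,s)$, where $w$ centralizes $s$. If one attaches to each occurrence of $s$ in a word the conjugate of $s$ by the preceding prefix, then a forbidden word comes from two occurrences with equal conjugates. We consider generators whose centralizer contains their entire conjugacy class, which we call \textit{self-commuting}. The conjugates are then vectors in a finite-dimensional space, and linear dependence takes the place of equality. Dependence cannot be avoided once there are many occurrences. In Section \ref{sec:words} we use it to gather all the occurrences of a generator into boundedly many powers. The main difficulty is to do so with integer exponents and at bounded cost.

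In Section \ref{sec:main} we deduce the following dichotomy, from which both corollaries follow. Extremal cycles and Bodart's condition $(*)$ are explained in Definitions \ref{def:cycles}.

\medskip

\textbf{Theorem \ref{thm:main}}.
{\it Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $N$ be a torsion-free nilpotent normal subgroup of finite index. Suppose that every extremal cycle represents a self-commuting element of $N$. Then the geodesic growth of $(G,S)$ is polynomial if $(*)$ holds, and exponential otherwise.}

\medskip

In class at most $2$ every element is self-commuting, and one recovers Bodart's dichotomy. We do not know whether the hypothesis is necessary for polynomial growth, so we do not obtain a classification of the groups with polynomial geodesic growth. Section \ref{sec:spherical} contains an application to the ordinary growth of unitriangular groups. The Appendix proves a fact about connected subsets of $\R^d$ that is needed for Lemma \ref{lem:round}.

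\section{Definitions and notation}

Let $S=S^{-1}$ be a finite generating set of a group $G$. We write $|w|$ for the length of a word $w$ over $S$, $\pi(w)$ for the element it represents, and $|g|_S$ for the word length of $g\in G$. Our commutator convention is $[g,h]=ghg^{-1}h^{-1}$.

\begin{Def}\label{def:growth}
A word $w$ is \textit{geodesic} if $|w|=|\pi(w)|_S$. Let $\gamma(r)$ be the number of geodesic words of length at most $r$. The geodesic growth of $(G,S)$ is \textit{polynomial} if $\gamma$ is bounded above by a polynomial, and \textit{exponential} if $\gamma(r)\geq \beta^r$ for some $\beta>1$ and all large $r$. A group has \textit{polynomial geodesic growth} if this holds for some $S$.
\end{Def}

\begin{Def}
An element $x$ of a group $N$ is \textit{self-commuting in $N$} if it commutes with $gxg^{-1}$ for all $g\in N$. Equivalently, $x$ lies in an abelian normal subgroup of $N$.
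\end{Def}

By Fitting's theorem, a product of $n$ abelian normal subgroups is nilpotent of class at most $n$. Hence so is any group generated by $n$ self-commuting elements.

\begin{Ex}\label{ex:U}
Let $U_n$ be the group of upper unitriangular integer matrices of size $n+1$. It is generated by the matrices $e_i=1+E_{i,i+1}$, $1\leq i\leq n$. The matrices $1+Y$ with $Y$ supported in the rows $1,\dots,i$ and the columns $i+1,\dots,n+1$ form an abelian normal subgroup $A_i$, so $e_i$ is self-commuting. Since
$$[e_1^k,[e_2^k,\dots,[e_{n-1}^k,e_n^k]\dots]]=1+k^nE_{1,n+1},$$
every finite index subgroup of $U_n$ has class exactly $n$.
\end{Ex}

Let $N$ be finitely generated, torsion-free and nilpotent. We recall Mal'cev's theory from \cite[Chapter II]{Rag}. The group $N$ is a discrete, cocompact, Zariski dense subgroup of a simply connected nilpotent Lie group $\bN$. Let $\fn$ be the Lie algebra of $\bN$ and $d=\dim\fn$. The map $\exp\colon\fn\to\bN$ is a diffeomorphism, and we put $g^t=\exp(t\log g)$ for $t\in\R$. We write $\ab$ for the projection of $\bN$ onto the vector space $\bN/[\bN,\bN]$.

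If $x$ is self-commuting in $N$, then the logarithms of its conjugates commute and span an $\Ad(N)$-invariant subspace of $\fn$. By Zariski density this subspace is an abelian ideal. Accordingly, we call $y\in\bN$ \textit{self-commuting} if $\log y$ lies in an abelian ideal of $\fn$.

Two identities will be used throughout. Let $V$ be an abelian ideal, let $s_1,\dots,s_L\in\bN$, and put $p_j=\Ad(s_1\cdots s_j)$, with $p_0=1$. For $a_0,\dots,a_L\in V$ we have
\begin{equation}\label{eq:collect}
\exp(a_0)\,s_1\exp(a_1)\cdots s_L\exp(a_L)=\exp\Big(\sum_{j=0}^L p_ja_j\Big)\,s_1\cdots s_L.
\end{equation}
If $x$ is self-commuting and $D=\ad(\log x)$, then $D\fn$ lies in an abelian ideal containing $\log x$, so $D^2=0$. Therefore, for $t\in\R$ and $a\in V$,
\begin{equation}\label{eq:comm}
\Ad(x^t)=1+tD\qquad\text{and}\qquad [x^t,\exp a]=\exp(tDa).
\end{equation}

\section{Words in self-commuting generators}\label{sec:words}

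In this section we fix self-commuting elements $x_1,\dots,x_n$ of $N$ whose images span $\bN/[\bN,\bN]$, and weights $\lambda_1,\dots,\lambda_n>0$. We put $D_i=\ad(\log x_i)$. The next definition follows Stoll \cite{Stoll}.

\begin{Def}
A \textit{real word} is a formal product $x_{i_1}^{t_1}\cdots x_{i_m}^{t_m}$ with real exponents. Its \textit{cost} is $\sum_j\lambda_{i_j}|t_j|$, and it is \textit{integral} if all the $t_j$ are integers. An \textit{$i$-syllable} is a maximal run of consecutive factors with index $i$. For $g\in\bN$, let $\|g\|$ be the infimum of the costs of the real words representing $g$.
\end{Def}

The elements $\log x_i$ generate $\fn$, so $\|g\|$ is always finite.

The first lemma resembles the cancellation in a forbidden word $(s,w,s)$. Its proof is the usual argument for Carath\'eodory's theorem.

\begin{Lem}\label{lem:gather}
Let $y\in\bN$ be self-commuting, let $s_1,\dots,s_L\in\bN$, and let $g=y^{t_0}s_1y^{t_1}\cdots s_Ly^{t_L}$. The real exponents $t_j$ can be changed, without changing $g$ or increasing $\sum_j|t_j|$, so that at most $d$ of them are non-zero.
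\end{Lem}

\begin{proof}
Let $v=\log y$. By \eqref{eq:collect} it is enough to preserve the vector $\sum_j t_jp_jv$. Among the tuples that give this vector and minimize $\sum_j|t_j|$, choose one with the smallest support.

Suppose that there is a non-trivial relation $\sum_j\alpha_jp_jv=0$ involving only indices in the support. The function $\varepsilon\mapsto\sum_j|t_j+\varepsilon\alpha_j|$ is affine on the largest interval around $0$ on which no coordinate changes sign. By minimality it is constant there. This interval has a finite endpoint, at which the support is smaller, a contradiction. So the vectors $p_jv$ with $t_j\neq0$ are linearly independent.
\end{proof}

As a first consequence, commutators scattered along a word can be paid for at sublinear cost, however long the word is.

\begin{Lem}\label{lem:errors}
For every finite set $Z\subseteq[\bN,\bN]$ there is a constant $C$ with the following property. If $g$ is obtained from a real word of cost $L$ by inserting at most $k$ elements of $Z$, then $\|g\|\leq L+C\sqrt{k}$.
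\end{Lem}

\begin{proof}
Assume that $k\geq1$. Let $Y$ be the finite set of elements
$$y=\exp(D_{i_1}\cdots D_{i_e}\log x_i),\qquad e\geq1.$$
They are self-commuting, since $\log y$ lies in every ideal containing $\log x_i$. By \eqref{eq:comm}, with $\tau=\sqrt{|t|}$ and the sign chosen to be that of $t$,
\begin{equation}\label{eq:sqrt}
y^t=[x_{i_1}^{\pm\tau},[x_{i_2},\dots,[x_{i_e},x_i^{\tau}]\dots]].
\end{equation}
Hence $\|y^t\|\leq C_1(1+\sqrt{|t|})$ for a constant $C_1$.

The logarithms of the elements of $Y$ span $[\fn,\fn]$, so every element of $Z$ is a product of real powers of elements of $Y$. Fix such products and substitute them in the expression for $g$. For each $y\in Y$, the absolute values of the exponents of $y$ then add up to at most $C_2k$, where $C_2$ depends only on the chosen products.

Apply Lemma \ref{lem:gather} to each $y\in Y$ in turn. Each application changes only the exponents of that $y$. In the end we have the original real word with at most $d|Y|$ factors $y^t$ inserted, each with $|t|\leq C_2k$. Thus $\|g\|\leq L+d|Y|C_1(1+\sqrt{C_2k})$.
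\end{proof}

Lemma \ref{lem:gather} produces real exponents. Rounding one of them leaves an error $\theta p_jv$ with $|\theta|<1$, and this vector can be arbitrarily large. We now show that, up to a bounded remainder, it is made up by inserting boundedly many short words at suitable places.

\begin{Lem}\label{lem:round}
Fix $i$ and an abelian ideal $V$ containing $v=\log x_i$. Let $E\subseteq V$ be the finite set of vectors $\pm D_{i_1}\cdots D_{i_e}v$ with $e\geq0$. There are an integer $m$ and a bounded set $\Omega\subseteq V$ with the following property.

Let $s_1,\dots,s_L$ be any elements of the form $x_k^{\varphi}$ with $|\varphi|\leq1$, and let $p_j=\Ad(s_1\cdots s_j)$. Then for all $u\in E$, $0\leq j\leq L$ and $\theta\in[-1,1]$, the vector $\theta p_ju$ is the sum of an element of $\Omega$ and at most $m$ vectors $p_lu'$ with $0\leq l\leq L$ and $u'\in E$.
\end{Lem}

\begin{proof}
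Since $E$ is finite, it suffices to find $m$ and $\Omega$ for each $u$ separately. We use induction on the least $e\geq0$ such that every product of $e$ of the operators $D_k$ annihilates $u$. If $e=0$ then $u=0$ and there is nothing to prove. The case $L=0$ is also clear.

Let $\Gamma\subseteq V$ be the polygonal line with successive vertices $p_lu-u$, $0\leq l\leq L$. It is compact, path-connected and contains $0$. If $s_{l+1}=x_k^\varphi$, then $p_{l+1}u-p_lu=\varphi\, p_lD_ku$ by \eqref{eq:comm}. So every point of $\Gamma$ has the form
\begin{equation}\label{eq:point}
p_lu-u+\psi\,p_lD_ku,\qquad |\psi|\leq1.
\end{equation}

Write $\theta p_ju=\theta u+\theta(p_ju-u)$. By Lemma \ref{lem:connected}, the second summand is a sum of at most $2d(d+1)$ vectors, each equal up to sign to one of the form \eqref{eq:point}. The terms $\pm p_lu$ are of the permitted kind. The multiples of $u$ add up to a vector in a bounded set that depends only on $u$ and $d$. Each of the remaining terms $\pm\psi\,p_lD_ku$ is covered by the induction hypothesis, applied to $D_ku\in E$. None of the resulting bounds depends on $L$ or on $s_1,\dots,s_L$.
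\end{proof}

In class $2$ the next result is essentially due to Stoll \cite{Stoll}.

\begin{Thm}\label{thm:straight}
There are an integer $K$ and a finite set $F\subseteq N$ such that every $g\in N$ can be written as
$$g=f\,x_{i_1}^{k_1}\cdots x_{i_K}^{k_K},\qquad f\in F,\quad k_j\in\Z,\quad \sum_{j=1}^K\lambda_{i_j}|k_j|\leq\|g\|+K.$$
\end{Thm}

\begin{proof}
We first describe an operation on a real word $w$, associated to an index $i$. Split each factor of index different from $i$ into factors with exponents in $[-1,1]$ of the same sign, using the exponents $\pm1$ when the original exponent is an integer. This changes neither the cost nor the syllables. Merging adjacent powers of $x_i$ and allowing zero exponents, we bring $w$ to the form
$$x_i^{t_0}s_1x_i^{t_1}\cdots s_Lx_i^{t_L},$$
where $s_1,\dots,s_L$ are the factors of index different from $i$. By Lemma \ref{lem:gather} we may assume that at most $d$ of the $t_j$ are non-zero. The cost has not increased.

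Write $t_j=k_j+\theta_j$ with $k_j\in\Z$, $|k_j|\leq|t_j|$ and $|\theta_j|<1$. Applying Lemma \ref{lem:round} to the at most $d$ non-zero vectors $\theta_jp_jv$ gives
$$\sum_jt_jp_jv=\omega+\sum_jk_jp_jv+\sum_{l=1}^{m'}p_{j_l}u_l,\qquad m'\leq dm,\quad u_l\in E,$$
where $\omega$ lies in a bounded set independent of $w$. By \eqref{eq:comm}, each $\exp(u_l)$ is $x_i^{\pm1}$, an iterated commutator of the generators, or the inverse of one. It is therefore represented by one of finitely many fixed integral words.

Let $w'$ be obtained from $s_1\cdots s_L$ by inserting $x_i^{k_j}$ in position $j$ whenever $k_j\neq0$, and the word for $\exp(u_l)$ in position $j_l$. By \eqref{eq:collect}, $w=\exp(\omega)\,w'$ in $\bN$. Deleting the factors of index $i$ creates no new syllables, and inserting one factor raises the number of syllables of any given index by at most one. Hence there is a constant $c$, independent of $w$ and $i$, such that:
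\begin{enumerate}
\item[(a)] the cost of $w'$ exceeds that of $w$ by at most $c$;
\item[(b)] $w'$ has at most $c$ $i$-syllables, and its exponents of index $i$ are integers;
\item[(c)] for $k\neq i$, the number of $k$-syllables has grown by at most $c$, and if the exponents of index $k$ were integers then they still are.
\end{enumerate}

Now take a real word for $g$ of cost at most $\|g\|+1$, and perform the operation for $i=1,\dots,n$ in turn. We obtain $g=\exp(\omega_1)\cdots\exp(\omega_n)\,w''$, where $w''$ is integral, has at most $n^2c$ syllables, and has cost at most $\|g\|+1+nc$. The element $f=\exp(\omega_1)\cdots\exp(\omega_n)$ lies in a fixed compact subset of $\bN$. It also lies in $N$, because $g$ and $w''$ do. Since $N$ is discrete, there are finitely many possibilities for $f$. It remains to merge each syllable of $w''$ into a single power and to pad with zero exponents.
\end{proof}

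\section{Main Theorem}\label{sec:main}

Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $N$ be a torsion-free nilpotent normal subgroup of finite index $Q$. Let $\Delta$ be the directed graph with vertex set $G/N$ that has an edge labelled $s$ from $Ng$ to $Ngs$ for each vertex $Ng$ and each $s\in S$. If $u$ is a path in $\Delta$, then $\pi(u)$ is the element represented by its label.

The polytope and the condition below, as well as the decomposition of words into cycles, are taken from Bodart \cite{Bodart}.

\begin{Defs}\label{def:cycles}
A path in $\Delta$ is \textit{simple} if it repeats no vertex. A \textit{cycle} is a closed path of positive length that repeats no vertex other than its base vertex, which occurs only at the two ends. A cycle $c$ based at $Ng$ \textit{represents} the element $g\pi(c)g^{-1}\in N$, which is well defined up to conjugacy in $N$. Its \textit{velocity} is
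$$v(c)=\frac{\ab(g\pi(c)g^{-1})}{|c|}.$$
The velocity does not change when the base vertex is moved along $c$.

Let $P$ be the convex hull of the finitely many velocities. It is symmetric, because cycles can be reversed, and it spans $\bN/[\bN,\bN]$ by Lemma \ref{lem:erase} below. So $P$ is the unit ball of a norm $|\cdot|_P$. A cycle $c$ is \textit{extremal} if $|v(c)|_P=1$. We consider the condition
\begin{equation}
|v(c)+v(c')|_P<2\quad\text{for all cycles $c\neq c'$ with the same base vertex.}\tag{$*$}
\end{equation}
In other words, no two such cycles have their velocities on a common facet of $P$.

A \textit{lasso} is a pair $\ell=(u,c)$, where $u$ is a simple path starting at the vertex $N$, and $c$ is a cycle based at the end of $u$ and having no other vertex in common with $u$. We put $x_\ell=\pi(u)\pi(c)\pi(u)^{-1}\in N$, so that $\ab(x_\ell)=|c|\,v(c)$. The lasso is \textit{extremal} if $c$ is. There are finitely many lassos.
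\end{Defs}

\begin{Lem}\label{lem:erase}
To each word $w$ over $S$ one can associate lassos $\ell_j=(u_j,c_j)$, $1\leq j\leq m$, and a simple path $u$ starting at $N$, such that
$$\pi(w)=x_{\ell_1}\cdots x_{\ell_m}\pi(u),\qquad |w|=|c_1|+\dots+|c_m|+|u|,$$
and $u_j$ is an initial segment of $u_{j+1}c_{j+1}$ for $j<m$. These data determine $w$. If $\pi(w)\in N$, then $u$ has length $0$.
\end{Lem}

\begin{proof}
Follow the path labelled $w$ from the vertex $N$, and erase each cycle as soon as it closes. Just before the $j$-th erasure the current path is $u_jc_j$, and just after it the current path is $u_j$. Let $u$ be the path left at the end. The two equalities follow by induction on $|w|$.

The part of $w$ read before the first erasure labels $u_1c_1$. The part read between two erasures labels what follows $u_j$ in $u_{j+1}c_{j+1}$, and the last part labels what follows $u_m$ in $u$. (If $m=0$, then $w$ labels $u$.) So $w$ can be recovered. Finally, a closed simple path has length $0$.
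\end{proof}

With this notation, we call an index $j<m$ \textit{wasteful} if
$$|\ab(x_{\ell_j}x_{\ell_{j+1}})|_P<|c_j|+|c_{j+1}|.$$
This is certainly the case when $\ell_j$ is not extremal.

\begin{Lem}\label{lem:runs}
Suppose that $(*)$ holds and that $w$ has $b$ wasteful indices. Then the sequence $\ell_1,\dots,\ell_m$ consists of at most $(b+1)Q$ constant runs.
\end{Lem}

\begin{proof}
We claim that if $\ell_j\neq\ell_{j+1}$ and $|u_{j+1}|\leq|u_j|$, then $j$ is wasteful. Since $u_j$ is an initial segment of $u_{j+1}c_{j+1}$, its endpoint $z$ lies on $c_{j+1}$. Let $c'$ be the cycle $c_{j+1}$ with its base vertex moved to $z$.

If $|u_{j+1}|=|u_j|$, then $u_{j+1}=u_j$, and so $c'=c_{j+1}\neq c_j$. If $|u_{j+1}|<|u_j|$, then $c'$ passes through the endpoint of $u_{j+1}$. This is a vertex of $u_j$ other than $z$, so $c_j$ avoids it, and again $c'\neq c_j$. By $(*)$, the midpoint of the segment from $v(c_j)$ to $v(c_{j+1})$ is interior to $P$. By convexity the whole open segment is interior to $P$, which proves the claim.

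Thus at a non-wasteful index the lasso can change only if $|u_j|$ increases. As $0\leq|u_j|<Q$, each of the $b+1$ stretches delimited by the wasteful indices contains at most $Q$ runs.
\end{proof}

\begin{Thm}\label{thm:main}
Suppose that every extremal cycle represents a self-commuting element of $N$. Then the geodesic growth of $(G,S)$ is polynomial if $(*)$ holds, and exponential otherwise.
\end{Thm}

\begin{proof}
Suppose first that $(*)$ fails for two cycles $c,c'$ based at $Ng$. This case is due to Bodart, and we recall the argument. There is a linear functional $\phi$ with $\phi\leq1$ on $P$ and $\phi(v(c))=\phi(v(c'))=1$. Decomposing a closed path into cycles shows that $\phi(\ab(g\pi(w)g^{-1}))\leq|w|$ for every word $w$ with $\pi(w)\in N$. Equality holds for the label of any concatenation of copies of $c$ and $c'$, so all these labels are geodesic. Different concatenations have different labels, as one sees from the returns to $Ng$. Hence the growth is exponential.

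Now suppose that $(*)$ holds. We apply Section \ref{sec:words} to the elements $x_\ell$, where $\ell=(u,c)$ runs over the extremal lassos and $x_\ell$ has weight $|c|$. They are self-commuting by hypothesis. Every cycle becomes part of a lasso after moving its base vertex, so every vertex of $P$ is the velocity of an extremal lasso. It follows that the images of these $x_\ell$ span $\bN/[\bN,\bN]$. It also follows that
\begin{equation}\label{eq:abelian}
\text{each $g\in\bN$ is a real word of cost $|\ab(g)|_P$ times an element of $[\bN,\bN]$.}
\end{equation}
For $k\in\Z$ we have $x_\ell^k=\pi(u)\pi(c)^k\pi(u)^{-1}$, and so $|x_\ell^k|_S\leq|k||c|+2Q$. Since the number of factors in Theorem \ref{thm:straight} is bounded, there is a constant $C'$ such that
\begin{equation}\label{eq:upper}
|h|_S\leq\|h\|+C'\qquad\text{for all }h\in N.
\end{equation}

Fix a decomposition \eqref{eq:abelian} for each of the finitely many elements $x_\ell$ and $x_\ell x_{\ell'}$, where $\ell$ and $\ell'$ are arbitrary lassos. Let $Z$ be the finite set of elements of $[\bN,\bN]$ that appear. By finiteness there is also $\eta>0$ such that, at any wasteful index of any word, the two sides of the defining inequality differ by at least $\eta$.

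Let $w$ be a geodesic with $b$ wasteful indices, and let $h=x_{\ell_1}\cdots x_{\ell_m}$ be as in Lemma \ref{lem:erase}. At least $b/2$ of the wasteful indices $j$ have the same parity, and the corresponding pairs $x_{\ell_j}x_{\ell_{j+1}}$ do not overlap. Replace each of these pairs by its decomposition. This saves at least $\eta$ per pair, compared with $|c_j|+|c_{j+1}|$. Also replace each remaining non-extremal $x_{\ell_j}$ by its decomposition. There are at most $b+1$ of these, and each gives a real word of cost at most $|c_j|$.

We have expressed $h$ as a real word of cost at most $|w|-\eta b/2$ with at most $2b+1$ elements of $Z$ inserted. By Lemma \ref{lem:errors} and \eqref{eq:upper},
$$|w|=|\pi(w)|_S\leq|h|_S+Q\leq|w|-\frac{\eta b}{2}+C\sqrt{2b+1}+C'+Q.$$
Hence $b$ is at most a constant $b_0$ that does not depend on $w$.

By Lemmas \ref{lem:erase} and \ref{lem:runs}, a geodesic of length at most $r$ is determined by a simple path, a list of at most $(b_0+1)Q$ lassos, and a multiplicity at most $r$ for each entry of the list. Therefore $\gamma(r)=O(r^{(b_0+1)Q})$.
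\end{proof}

We now construct the groups $G_n$. Let $n\geq2$, and let $R_n$ be the quotient of the free group on $x_1,\dots,x_n$ by the relations $[x_i,gx_ig^{-1}]=1$, for all $i$ and all $g$. This is Milnor's reduced free group \cite{Milnor}. It is nilpotent of class at most $n$. Let $N_n$ be its quotient by its torsion subgroup. (That subgroup is known to be trivial, but we do not need this.) Cyclic permutation of the generators is an automorphism of $N_n$, and we set
$$G_n=N_n\rtimes\langle t\mid t^n=1\rangle,\qquad tx_it^{-1}=x_{i+1}\quad(i \bmod n).$$
The group $G_n$ is generated by $a=x_1$ and $t$.

\begin{Cor}\label{cor:class}
The group $G_n$ is virtually nilpotent of class $n$ and of no smaller class. Its geodesic growth with respect to $\{a^{\pm1},t^{\pm1}\}$ is polynomial.
\end{Cor}

\begin{proof}
By Example \ref{ex:U}, $x_i\mapsto e_i$ defines a surjection $N_n\to U_n$. So every finite index subgroup of $N_n$ has class exactly $n$, which gives the first statement.

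Take $N=N_n$. At each vertex of $\Delta$ there are two loops, labelled $a$ and $a^{-1}$. They represent self-commuting elements $x_i^{\pm1}$ and have opposite velocities. Every other cycle is labelled by a word in $t^{\pm1}$, so it represents the identity and has velocity $0$. Thus $|v(c)+v(c')|_P\leq1$ for all distinct cycles with the same base vertex, and Theorem \ref{thm:main} applies.
\end{proof}

The criterion of \cite{BBES} quoted in the introduction is the case of the next corollary in which $H$ is abelian. The device of adding a high power of $x$ to the generating set comes from that paper.

\begin{Cor}\label{cor:one}
Let $G$ be finitely generated and let $x\in G$. Suppose that the normal closure $H$ of $x$ has finite index in $G$, and that $x$ is self-commuting in $H$. Then $G$ has polynomial geodesic growth.
\end{Cor}

\begin{proof}
We may assume that $G$ is infinite. The group $H$ is generated by finitely many $G$-conjugates of $x$. They are all self-commuting in $H$, so $H$ is nilpotent. Choose a torsion-free subgroup $N\leq H$ that is normal and of finite index in $G$, and an integer $e\geq1$ with $y=x^e\in N$.

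The quotient of $H$ by the normal closure of $y$ in $G$ is nilpotent and generated by finitely many torsion elements, so it is finite. Hence the vectors $\pm\ab(gyg^{-1})$, $g\in G$, span $\bN/[\bN,\bN]$, and their convex hull $P_0$ is a neighbourhood of $0$.

Let $T$ be a finite symmetric generating set of $G$, and let $S=T\cup\{y^{\pm M}\}$. The edges of $\Delta$ labelled $y^{\pm M}$ are loops, and the convex hull of their velocities is $MP_0$. All the other cycles are labelled by words over $T$ and do not depend on $M$. For large $M$ their velocities are interior to $MP_0$. Then every extremal cycle is one of the loops and represents a self-commuting element. The two loops at each vertex have opposite velocities, so $(*)$ holds, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{Cor}\label{cor:embed}
A finitely generated group embeds in a group with polynomial geodesic growth if and only if it is virtually nilpotent.
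\end{Cor}

\begin{proof}
A group with polynomial geodesic growth has polynomial growth. By \cite{Gromov} it is virtually nilpotent, and so are its subgroups.

For the converse, let $B_n$ be the group of upper triangular matrices in $\mathrm{GL}_{n+1}(\Z)$, and let $W_n=B_n^{\,n}\rtimes\Sym(n)$. It contains $U_n^{\,n}$ as a normal subgroup of finite index. Let $H$ be the normal closure in $W_n$ of $x=(e_1,\dots,e_n)$. Then $H\leq U_n^{\,n}$, and $x$ lies in the abelian normal subgroup $A_1\times\dots\times A_n$ of $U_n^{\,n}$. So $x$ is self-commuting in $H$.

A diagonal matrix with entries $\pm1$ conjugates $e_i$ to $e_i^{-1}$. Applying it in the $i$-th coordinate only, and dividing $x$ by the result, we find that $H$ contains the element with $e_i^2$ in the $i$-th coordinate and $1$ elsewhere. Permuting the coordinates gives the same for $e_i^2$ in any coordinate. So $U_n^{\,n}/H$ is nilpotent and generated by finitely many elements of order at most $2$, and it is therefore finite. By Corollary \ref{cor:one}, $W_n$ has polynomial geodesic growth.

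Now let $\Lambda$ be finitely generated and virtually nilpotent, and let $\Lambda_0$ be a torsion-free nilpotent normal subgroup of finite index. Every finitely generated torsion-free nilpotent group embeds in some $U_k$ \cite{Hall}. By the Kaloujnine--Krasner theorem \cite{KK}, $\Lambda$ embeds in the wreath product $\Lambda_0\wr(\Lambda/\Lambda_0)$. This wreath product embeds in $W_n$ as soon as $n\geq k$ and $n\geq[\Lambda:\Lambda_0]$.
\end{proof}

\begin{Rem}
The group $G_2$ is the example of Bishop and Elder \cite{BE}. Already $G_3$ is a counterexample to Bodart's conjecture.
\end{Rem}

\begin{Rem}
The hypothesis on extremal cycles cannot be removed from Theorem \ref{thm:main}, in view of the example of intermediate geodesic growth in \cite{Bodart}.
\end{Rem}

Two questions remain. Does every group with polynomial geodesic growth have a generating set to which Theorem \ref{thm:main} applies and which satisfies $(*)$? And what is the degree of the geodesic growth of $G_n$? Our proof gives only an upper bound for it.

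\section{Relation with spherical growth}\label{sec:spherical}

Pansu \cite{Pansu} proved that the ball of radius $r$ in a finitely generated nilpotent group has $\kappa r^{D}+o(r^D)$ elements, for some $\kappa>0$ and some integer $D$. Stoll \cite{Stoll} improved the error term to $O(r^{D-1})$ in class $2$, and Breuillard and Le Donne \cite{BL} conjectured this bound in general. Theorem \ref{thm:straight} gives it for a family of groups of unbounded class, by the volume comparison used in those papers.

\begin{Prop}
Let $X=\{e_1^{\pm1},\dots,e_n^{\pm1}\}$ and $D=n(n+1)(n+2)/6$. The ball of radius $r$ in $(U_n,X)$ has $\kappa r^D+O(r^{D-1})$ elements, for some $\kappa>0$. In particular, the sphere of radius $r$ has $O(r^{D-1})$ elements.
\end{Prop}

\begin{proof}
Here $\bN$ is the real unitriangular group. We take $x_i=e_i$ and $\lambda_i=1$. By Theorem \ref{thm:straight} there is a constant $C$ such that
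$$\|g\|\leq|g|_X\leq\|g\|+C\qquad\text{for all } g\in U_n.$$

Multiplying each entry $(i,j)$ by $r^{j-i}$ is an automorphism of $\bN$. It multiplies $\|\cdot\|$ by $r$, and it multiplies Lebesgue measure, which is a Haar measure, by $r^D$. Every element of $\bN$ is a product, in a fixed order, of matrices $1+t_{ij}E_{ij}$, where the $t_{ij}$ are polynomials in its entries. By \eqref{eq:sqrt}, $\|\cdot\|$ is therefore bounded on bounded sets. Scaling and the triangle inequality show that it is continuous. The set $\mathbf{B}(r)=\{g\in\bN:\|g\|\leq r\}$ is bounded, since its elements satisfy $|g_{ij}|\leq r^{j-i}$. So $\mathbf{B}(r)$ has measure $\kappa r^D$ with $0<\kappa<\infty$.

Let $\Phi$ be the set of matrices in $\bN$ whose entries above the diagonal lie in $[0,1)$. It has measure $1$, its left translates by $U_n$ partition $\bN$, and $\|\cdot\|\leq C'$ on $\Phi$ for some $C'$. If $B(r)$ is the ball of radius $r$ in $(U_n,X)$, then
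$$\mathbf{B}(r-C-C')\subseteq B(r)\,\Phi\subseteq\mathbf{B}(r+C').$$
Taking measures gives the result.
\end{proof}

\appendix
\section{Appendix: Sums of points of a connected set}

For polygonal lines, which is the case used in Lemma \ref{lem:round}, a statement of the following kind can also be deduced from the theorem of Stromquist and Woodall \cite{SW} on dividing several measures in a given ratio. We give a direct proof.

\begin{Lem}\label{lem:connected}
Let $\Gamma$ be a compact path-connected subset of a real vector space of dimension at most $d$, with $0\in\Gamma$. For every $z\in\Gamma$ and $\theta\in[-1,1]$, the vector $\theta z$ is a sum of at most $2d(d+1)$ elements of $\Gamma\cup(-\Gamma)$.
\end{Lem}

\begin{proof}
The case $\Gamma=\{0\}$ is trivial. Passing to the span of $\Gamma$ and decreasing $d$, we may assume that $\Gamma$ spans a space of dimension $d\geq1$. Choose $v_1,\dots,v_d\in\Gamma$ so that $|\det(v_1,\dots,v_d)|$ is maximal, and use this basis to identify the space with $\R^d$. By Cramer's rule, $\Gamma\subseteq[-1,1]^d$.

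For each $j$ choose a path $f_j\colon[0,1]\to\Gamma$ from $0$ to $v_j$. Extend it to a continuous map $f_j\colon\R\to\R^d$ by the rule $f_j(t+1)=f_j(t)+v_j$. The function $f_j(t)-tv_j$ is periodic, and its supremum norm is at most $2$. Therefore
$$(t_1,\dots,t_d)\longmapsto\theta z-\sum_{j=1}^d\big(f_j(t_j)-t_jv_j\big)$$
is a continuous map of the cube $[-2d-1,2d+1]^d$ into itself. By Brouwer's theorem it has a fixed point. At that point
$$\theta z=\sum_{j=1}^df_j(t_j)=\sum_{j=1}^d\big(\lfloor t_j\rfloor v_j+f_j(t_j-\lfloor t_j\rfloor)\big).$$
Since $|\lfloor t_j\rfloor|\leq2d+1$, each of the $d$ summands is a sum of at most $2d+2$ elements of $\Gamma\cup(-\Gamma)$.
\end{proof}

\end{document}
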